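\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\bf Rigidity of inversive distance circle packings\\ on noncompact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu proved that on a closed surface, a circle packing with inversive distances in $(-1,+\infty)$ satisfying a structure condition is determined by its combinatorial curvature. We extend this theorem to noncompact surfaces, with arbitrary curvature and no Delaunay condition. Call a packing uniform if its weighted triangles form a compact family, as they always do on a closed surface. On a triangulation of subexponential growth, a uniform hyperbolic packing is determined by its curvature among all packings. On a one-ended triangulation of finite genus and at most quadratic growth, a uniform Euclidean packing is determined by its curvature, up to scaling, among all complete packings. Both growth rates are optimal. We also show that the unrestricted extension of Xu's theorem is false, even for packings filling the Euclidean or the hyperbolic plane.
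\end{abstract}

\section{Introduction}
\subsection{Background}
Bowers and Stephenson \cite{BS} generalized Thurston's circle packings \cite{T} by prescribing the inversive distance of adjacent circles, and they conjectured that the resulting packings are rigid. On closed surfaces with nonnegative inversive distances, the local statement is due to Guo \cite{Guo} and the global one to Luo \cite{L}. Using an observation of Zhou \cite{Z}, Xu \cite{X1} reached the range $(-1,+\infty)$ under the structure condition (\ref{structure}) below. He later simplified the proof \cite{X2} and extended the result to Glickenstein's discrete conformal structures \cite{X3}. These proofs use a convex energy that is a finite sum over the faces, so they need a finite triangulation.

For infinite triangulations, rigidity of tangential packings filling the plane was proved by Rodin and Sullivan \cite{RS} in the hexagonal case and by Schramm \cite{S} in general. Dubejko \cite{D} allowed branching, and He \cite{He} allowed non-obtuse intersection angles. For general inversive distances the linearized curvature operator may have negative edge weights, and the maximum principle is lost. The results we know of in this setting assume a weighted Delaunay condition, which restores it. See Chen, Luo, Xu and Zhang \cite{CLXZ} for hexagonal packings, Luo, Xu and Zheng \cite{LXZ} for maximum principles, and Liu, Luo, Luo and Rao \cite{LLLR} for the Liouville property of the linearized operator. Closest in method to the present paper is the work of Hua and Zhou \cite{HZ}. They classified flat vertex scalings of the hexagonal lattice without a Delaunay condition, by combining the convexity of the face energy with cutoff functions and an iteration over scales.

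In this paper we prove Xu's theorem for noncompact surfaces. We assume no Delaunay condition, no periodicity and no restriction on the curvature, and the second packing is not assumed to be comparable to the first. The arguments adapt classical ideas: Caccioppoli inequalities, the length--area method, and Huber's principle \cite{Hu} that a nonconstant harmonic conformal factor makes the plane incomplete.

\subsection{Inversive distance circle packings}
Let $M$ be a connected surface without boundary, compact or not, with a locally finite triangulation $\T=\{V,E,F\}$. Let $I:E\to(-1,+\infty)$ satisfy
\begin{equation}\label{structure}
I_{ij}+I_{ik}I_{jk}\ge0,\qquad I_{ik}+I_{ij}I_{jk}\ge0,\qquad I_{jk}+I_{ij}I_{ik}\ge0
\end{equation}
on every face $\triangle ijk$. A map $r:V\to(0,+\infty)$ defines edge lengths by
\[
l_{ij}^2=r_i^2+r_j^2+2I_{ij}r_ir_j\qquad\text{or}\qquad
\cosh l_{ij}=\cosh r_i\cosh r_j+I_{ij}\sinh r_i\sinh r_j
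\]
in Euclidean or hyperbolic background geometry respectively. We call $r$ a \emph{packing} if the strict triangle inequalities hold on every face. Its \emph{curvature} is $K_i=2\pi-\sum_{f\ni i}\theta_i^f$, where $\theta_i^f$ is the inner angle of the face $f$ at $i$. It is \emph{complete} if the polyhedral surface glued from its triangles is complete. It \emph{fills} the Euclidean or hyperbolic plane if this surface is isometric to that plane.

\begin{definition}\label{uniform}
A packing $r$ is \emph{uniform} if there is $\varepsilon>0$ such that all $r_i$ and all $1+I_{ij}$ lie in $[\varepsilon,1/\varepsilon]$ and all inner angles are at least $\varepsilon$.
\end{definition}

Uniform packings are complete. Every packing on a closed surface is uniform, and so is its lift to any covering.

Fix $o\in V$. Let $|i|$ be the graph distance from $o$ to $i$, and put
\[
|f|=\min_{i\in f}|i|,\qquad G(n)=\#\{f\in F:|f|\le n\}.
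\]
The growth conditions imposed on $G$ below do not depend on $o$.

A Euclidean packing also has cone angles at infinity. For $X\subset V$, let $\Gamma(X)$ be the set of faces having vertices both in $X$ and outside $X$. When $\Gamma(X)$ is finite, set
\[
\Theta_X(r)=\sum_{f\in\Gamma(X)}\ \sum_{i\in f\cap X}\theta_i^f .
\]
Two Euclidean packings $r,r'$ with the same curvature have \emph{the same angles at the ends} if $\Theta_X(r)=\Theta_X(r')$ for all such $X$. The difference $\Theta_X(r)-\Theta_X(r')$ is additive in $X$, and it vanishes if $X$ is finite or $X=V$. So the condition consists of $k-1$ equations if $M$ has $k$ ends, and it is automatic if $M$ has one end.

Our main result is the following.

\begin{theorem}\label{main}
Let $(M,\T,I)$ be a triangulated surface, not necessarily compact, with $I:E\to(-1,+\infty)$ satisfying (\ref{structure}). Let $r$ be a uniform packing, and let $r'$ be any packing with the same curvature.
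\begin{description}
\item[(1)] In Euclidean background geometry, suppose that $r'$ is complete and that either
\begin{description}
\item[(a)] $\sum_{n\ge1}G(n)/n^3<\infty$, or
\item[(b)] $G(n)=O(n^2)$, $M$ has finite genus, and $r,r'$ have the same angles at the ends.
\end{description}
Then $r'$ is a constant multiple of $r$.
\item[(2)] In hyperbolic background geometry, suppose that $\frac1n\ln G(n)\to0$. Then $r'=r$.
\end{description}
\end{theorem}

\begin{remark}
On a closed surface $G$ is bounded and all packings are uniform, so Theorem \ref{main} contains \cite[Theorem 1.1]{X1}. On a noncompact surface the radii of $r'$ may tend to $0$ or $\infty$ at any rate, and its triangles may be arbitrarily thin. In part (2), $r'$ need not be complete. In part (1) completeness is necessary, as the Doyle spirals \cite{BDS} show.
\end{remark}

If a uniform packing fills the Euclidean plane, then $G(n)=O(n^2)$ by comparing areas. This gives a theorem of Rodin--Sullivan type.

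\begin{corollary}\label{plane}
Suppose two packings on $(M,\T,I)$, with $I$ satisfying (\ref{structure}), fill the Euclidean plane. If one of them is uniform, then they are similar.
\end{corollary}

The hyperbolic part of \cite[Theorem 1.2]{X1} extends as well. It concerns the $\alpha$-curvature $R_{\alpha,i}=K_i/\tanh^\alpha\frac{r_i}2$, where $\alpha\in\R$.

\begin{theorem}\label{alpha}
Suppose that $I$ satisfies (\ref{structure}) and $\frac1n\ln G(n)\to0$. If a uniform hyperbolic packing has $\alpha$-curvature $\overline R$ with $\alpha\overline R\le0$, then no other hyperbolic packing has $\alpha$-curvature $\overline R$.
\end{theorem}

The growth rates in Theorem \ref{main} are optimal in the following sense.

\begin{theorem}\label{sharp}
Let $\eta>0$. There are triangulations of the open disk, of bounded degree and with $I\ge1$, carrying two packings $r,r'$ with the same curvature in each of the following situations.
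\begin{description}
\item[(1)] $G(n)=O(n^{2+\eta})$, and $r,r'$ are uniform Euclidean packings that are not proportional.
\item[(2)] $G(n)=O(e^{\eta n})$, and $r\ne r'$ are hyperbolic packings with $r$ uniform.
\item[(3)] $r\ne r'$ are uniform hyperbolic packings, and both are constant functions on $V$.
\end{description}
\end{theorem}

In view of the theorems of Schramm and He, one might hope that all complete packings are rigid, at least when $K\equiv0$. This is false. In particular, uniformity cannot be dropped from Corollary \ref{plane}.

\begin{theorem}\label{false}
Let $\X$ be the Euclidean or the hyperbolic plane. There is a triangulation of the open disk with $I>1$ that carries two non-proportional packings, both of which fill $\X$.
\end{theorem}

\begin{remark}
We leave two cases undecided: Euclidean surfaces of infinite genus with $G(n)=O(n^2)$ that fail (a), and the analogue of Corollary \ref{plane} for the hyperbolic plane.
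\end{remark}

\subsection{Plan of paper}
Section \ref{s2} compares a uniform triangle with an arbitrary one. Section \ref{s3} proves the Euclidean part of Theorem \ref{main}. Section \ref{s4} proves the hyperbolic part and Theorem \ref{alpha}. Section \ref{s5} proves Theorems \ref{sharp} and \ref{false}.

\section{Inversive distance circle packing metrics for a single triangle}\label{s2}

Put $u_i=\ln r_i$ and $\mathcal U=\R^3$ in the Euclidean case. Put $u_i=\ln\tanh\frac{r_i}2$ and $\mathcal U=\R^3_{<0}$ in the hyperbolic case. The only result on circle packings used in Sections \ref{s2}--\ref{s4} is the following.

\begin{theorem}[{\cite[Lemmas 2.6, 2.10, 3.7, 3.9]{X1}; see also \cite{X2}}]\label{Xu}
Consider a triangle with weights $I>-1$ satisfying (\ref{structure}). At every $u\in\mathcal U$ giving a nondegenerate triangle, the matrix $\partial\theta/\partial u$ is symmetric. It is negative semi-definite with kernel $\R(1,1,1)$ in the Euclidean case, and negative definite in the hyperbolic case. Moreover, there is a concave $C^1$ function $\mathcal E$ on $\mathcal U$ whose gradient $\widetilde\theta$ equals $\theta$ at every such $u$.
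\end{theorem}

In Sections \ref{s2}--\ref{s4}, $r$ is a uniform packing and $r'$ is an arbitrary packing with the same weights. Primes refer to $r'$. The letters $c,C$ denote positive constants, which depend only on $\varepsilon$ unless stated otherwise. The weights and radii of the faces of $r$ lie in the set $\mathcal K\subset\R^6$ defined by (\ref{structure}) and the bounds of Definition \ref{uniform}. This set is compact and consists of nondegenerate triangles.

For a face $f$ and a function $\Phi$ on $V$, write
\[
w=u'-u,\qquad \delta_i^f=\theta_i^f-\theta_i'^f,\qquad
\langle\delta^f,\Phi\rangle=\sum_{i\in f}\delta_i^f\Phi_i,\qquad
\osc_f\Phi=\max_f\Phi-\min_f\Phi .
\]
Then $\sum_{i\in f}|\delta_i^f|\le2\pi$. For finitely supported $\Phi$ we have
\begin{equation}\label{sum}
\sum_{f\in F}\langle\delta^f,\Phi\rangle=\sum_{i\in V}(K_i'-K_i)\Phi_i .
\end{equation}
Let $\|w\|_f=\osc_fw$ in the Euclidean case and $\|w\|_f=\max_f|w|$ in the hyperbolic case. Set $m_f=\min\{1,\|w\|_f\}$. We omit $f$ when it is fixed.

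\begin{lemma}\label{monotone}
On every face, $|\delta_i|\le Cm$ and $\langle\delta,w\rangle\ge c\,m\|w\|$.
\end{lemma}
\begin{proof}
Assume $\|w\|>0$. In the Euclidean case rescale $r'$ so that $\min_fw=0$. By compactness of $\mathcal K$ and Theorem \ref{Xu}, there is $\rho\in(0,1)$ with the following property. At all points within sup-distance $\rho$ of $u$, the triangle is nondegenerate, the entries of $\partial\theta/\partial u$ are bounded by $C$, and $-x^T(\partial\theta/\partial u)x\ge c\|x\|^2$ for all $x\in\R^3$. This gives the first estimate when $\|w\|\le\rho$, and otherwise that estimate is trivial.

By concavity of $\mathcal E$, the function $t\mapsto\langle\theta-\widetilde\theta(u+tw),w\rangle$ is nondecreasing on $[0,1]$. At $t=\min\{1,\rho/\|w\|\}$ it is at least $ct\|w\|^2\ge c\rho\,m\|w\|$. This gives the second estimate.
\end{proof}

Although there is no maximum principle, the angles do move in the expected direction across a large gap in the values of $w$.

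\begin{lemma}\label{gap}
There are $L>0$ and $\kappa\in(0,\pi]$, depending only on $\varepsilon$, with the following property. Let $Z$ be a nonempty set of vertices of a face $f$ such that $w_j-w_i\ge L$ for all $i\in Z$ and $j\in f\setminus Z$. In the Euclidean case assume $Z\ne f$. In the hyperbolic case assume $w\le-L$ on $Z$. Then
\[
\sum_{i\in Z}\delta_i\le-\kappa .
\]
\end{lemma}
\begin{proof}
Otherwise there is a sequence of counterexamples with $L\to\infty$ and $\kappa\to0$. Pass to a subsequence along which $Z\subset\{1,2,3\}$ is fixed, $(I,r)$ converges in $\mathcal K$, and $\theta'$ converges. The limiting angles $\bar\theta,\bar\theta'$ satisfy $\sum_Z\bar\theta_i\ge\sum_Z\bar\theta_i'$. We derive the opposite strict inequality.

In the hyperbolic case put $S_i=\sinh r_i'$ and $C_i=\cosh r_i'$. The cosine law gives
\begin{align*}
\sinh^2l_{ij}'&=S_j^2+C_j^2S_i^2+2I_{ij}C_iC_jS_iS_j+I_{ij}^2S_i^2S_j^2,\\
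\sinh l_{12}'\sinh l_{13}'\cos\theta_1'&=C_2C_3S_1^2+C_1S_1(I_{12}S_2C_3+I_{13}C_2S_3)
+I_{12}I_{13}S_1^2S_2S_3-I_{23}S_2S_3 .
\end{align*}
For the Euclidean formulas, put $S_i=r_i'$ and $C_i=1$, read $\sinh l'$ as $l'$, and delete the terms of degree four in the $S_i$. For $i\in Z$ and $j\notin Z$ the hypothesis gives $S_iC_j/S_j\to0$. In the hyperbolic case it also gives $r_i'\to0$ for $i\in Z$. Hence $\sinh l_{ij}'/S_j\to1$ for $i\in Z$ and $j\notin Z$.

Let $Z=\{1\}$. The formulas give $\cos\bar\theta_1'=-\bar I_{23}$, where $\bar I_{23}$ is the limiting weight, so $\bar I_{23}\le1$. If $\bar I_{23}=1$, then $\bar\theta_1'=\pi>\bar\theta_1$. If $\bar I_{23}<1$, decrease $r_1$ to $0$ in the limiting triangle in $\mathcal K$. By the same formulas the triangle is eventually nondegenerate, and its angle at $1$ tends to $\bar\theta_1'$. During this deformation $\widetilde\theta_1$ is nondecreasing by concavity, and at the start it increases strictly because $\partial\theta_1/\partial u_1<0$. So again $\bar\theta_1<\bar\theta_1'$.

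Let $Z=\{1,2\}$. Since $l_{12}'\le C(r_1'+r_2')$, we have $\sinh l_{12}'/\sinh l_{13}'\to0$. Thus $\theta_3'$ is eventually acute, and $\theta_3'\to0$ by the sine law. In the hyperbolic case $l'_{12}\to0$, so the area tends to $0$. In both cases $\bar\theta_1'+\bar\theta_2'=\pi>\bar\theta_1+\bar\theta_2$.

Let $Z=\{1,2,3\}$. Then the geometry is hyperbolic and the area tends to $0$. So $\sum\bar\theta_i'=\pi>\sum\bar\theta_i$.
\end{proof}

\section{Euclidean inversive distance circle packings}\label{s3}

\subsection{Nonlinear test functions}
The second inequality of Lemma \ref{monotone} survives a slowly varying change of variable.

\begin{lemma}\label{nonlinear}
There is $a\in(0,1]$, depending only on $\varepsilon$, with the following property. If $\phi\in C^1(\R)$ has $\phi'>0$ and $\ln\phi'$ is $a$-Lipschitz, then on every face
\[
\langle\delta,\phi(w)\rangle\ge c\,m\,\osc\phi(w).
\]
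\end{lemma}
\begin{proof}
Number the vertices so that $w_1\le w_2\le w_3$, and normalize $\phi'(w_2)=1$. For $k=1,2$ put $g_k=w_{k+1}-w_k$ and $p_k=\phi(w_{k+1})-\phi(w_k)$. Put $D_1=-\delta_1$ and $D_2=-\delta_1-\delta_2$. Since $\sum\delta_i=0$,
\[
\langle\delta,\phi(w)\rangle=D_1p_1+D_2p_2,\qquad\osc\phi(w)=p_1+p_2 .
\]
We have $|D_k|\le\pi$, and Lemma \ref{gap} gives $D_k\ge\kappa$ when $g_k\ge L$. Let $L'=8\pi L/\kappa$ and require $e^{aL'}\le2$.

If both gaps $g_k$ are at least $L$, the sum is at least $\kappa(p_1+p_2)$. If $g_1<L$ and $g_2\ge L'$, then $p_1\le2L$ and $p_2\ge L'/2\ge p_1$. The sum is then at least
\[
\kappa p_2-2\pi L\ge\kappa p_2/2\ge\kappa(p_1+p_2)/4 .
\]
The case $g_2<L$, $g_1\ge L'$ is the same. In the remaining case both gaps are less than $L'$, so $|p_k-g_k|\le(e^{aL'}-1)g_k$. By Lemma \ref{monotone} the sum is at least $\big(c-C(e^{aL'}-1)\big)m\|w\|$. Since $p_1+p_2\le2\|w\|$, this suffices when $a$ is small.
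\end{proof}

Fix this $a$, and define the positive decreasing functions
\[
\psi(s)=\ln(1+e^{-as}),\qquad\sigma(s)=-\frac{\psi'(s)}a=\frac1{1+e^{as}} .
\]
Both $\ln\sigma$ and $\ln(-\sigma')$ are $a$-Lipschitz, so Lemma \ref{nonlinear} applies to $-\psi$ and to $-\sigma$. Considering $s\ge0$ and $s\le0$ separately, we also get
\begin{equation}\label{psi}
\psi(s)\le e^{-as},\qquad\psi\le2\sigma(1+\psi).
\end{equation}

For the rest of this section assume that $K'=K$, that $r'$ is complete, and that $G(n)\le C_0n^2$ for $n\ge1$. The last assumption follows from (a) too, because $G$ is nondecreasing. Constants may now depend on $C_0$. Choose an integer $n_0\ge3/a$, on which the constants will \emph{not} depend. Define
\[
H_i=\frac3a\ln\max\Big\{1,\frac{|i|}{n_0}\Big\},\qquad Y_i=\psi(w_i+H_i),
\]
and, for each face,
\[
h_f=\osc_fH,\qquad\sigma_f=\max_{i\in f}\sigma(w_i+H_i),\qquad q_f=m_f\osc_fY+\sigma_fm_f^2 .
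\]
If $|f|<n_0$, then $H=0$ on $f$. Otherwise $h_f\le3/(a|f|)\le1$. Note that $\sigma_fm_f\le\min\{1,\sqrt{q_f}\}$.

\begin{lemma}\label{shift}
On every face,
\[
-\langle\delta^f,Y\rangle\ge cq_f-Ch_f^2,\qquad\osc_fY\le C(q_f+\sqrt{q_f}+h_f).
\]
\end{lemma}
\begin{proof}
Let $j$ minimize $w$ on $f$, and put $Y_i^0=\psi(w_i+H_j)$. Since $\ln\sigma$ is $a$-Lipschitz and $h_f\le1$, we have $|Y_i-Y_i^0|\le C\sigma_fh_f$ and $\sigma(w_j+H_j)\ge e^{-a}\sigma_f$. The latter gives
\[
\osc_fY^0\ge\psi(w_j+H_j)-\psi(w_j+H_j+m_f)\ge c\sigma_fm_f .
\]
Hence $q_f\le Cm_f\osc_fY^0+C\sigma_fm_fh_f$. By Lemmas \ref{nonlinear} and \ref{monotone},
\[
-\langle\delta^f,Y\rangle\ge c\,m_f\osc_fY^0-C\sigma_fm_fh_f\ge cq_f-C\sqrt{q_f}\,h_f ,
\]
which implies the first inequality. For the second, if $m_f=1$ then $\osc_fY\le q_f$. If $m_f<1$ then $\osc_fY\le C\sigma_f(m_f+h_f)\le C(\sqrt{q_f}+h_f)$.
\end{proof}

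\subsection{Complete Euclidean inversive distance circle packings}
Completeness is used only once, to cut $Y$ off at an arbitrarily small cost. Write $B_n=\{i\in V:|i|\le n\}$.

\begin{lemma}\label{cut}
For every $\tau\in(0,1]$ there are a finite set $W\supset B_{n_0}$ and numbers $\chi_f\in\{0,1\}$ with the following properties. Each $\chi_f$ is the value of $\one_W$ at some vertex of $f$, and $\Phi=Y\one_W$ satisfies
\[
\sum_{f\in F}e_f\le\tau,\qquad\text{where } e_f=\max_{i\in f}|\Phi_i-\chi_fY_i| .
\]
\end{lemma}
\begin{proof}
Give the edge $ij$ the length $\ell_{ij}=\min\{1,l'_{ij}\}$. Let $d(i)$ be the resulting path distance from $o$ in the graph. We claim that the sets $W_s=\{d\le s\}$ are finite. If not, the simple paths from $o$ of $\ell$-length at most $s+1$ form an infinite locally finite tree. K\"onig's lemma then gives an infinite simple path of finite $\ell$-length, hence of finite $l'$-length. Its vertices form a Cauchy sequence with no limit, contradicting completeness.

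For each face choose a vertex $j=j(f)$ minimizing $w$ on $f$. For the other vertices $i\in f$ we have $\ell_{ij}\le\min\{1,Ce^{w_i}\}\le Ce^{aw_i}$. So (\ref{psi}) gives $Y_i\ell_{ij}\le Ce^{-aH_i}$. Take $W=W_s$ and $\chi_f=\one_{W_s}(j(f))$, and call the resulting errors $e_f(s)$. Then
\[
\int_0^\infty\sum_fe_f(s)\,ds\le\sum_f\sum_{i\in f}Y_i\,|d(i)-d(j(f))|\le C\sum_f\sum_{i\in f}e^{-aH_i}.
\]
The right side is finite, because $e^{-aH_i}\le(n_0/|i|)^3$ and $G(n)\le C_0n^2$. Hence some $s\ge n_0$ has $\sum_fe_f(s)\le\tau$.
\end{proof}

Lemmas \ref{shift} and \ref{cut} give, on every face,
\begin{equation}\label{face}
-\langle\delta^f,\Phi\rangle\ge c\chi_fq_f-Ch_f^2-2\pi e_f .
\end{equation}
Put $\bar\sigma_f=\max_{i\in f}\sigma(w_i)$, which does not depend on $n_0$. If $|f|<n_0$, then $\chi_f=1$ and $q_f\ge\bar\sigma_fm_f^2$.

\subsection{Global rigidity of Euclidean inversive distance circle packings}

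\begin{proof}[Proof of Theorem \ref{main} (1) under (a)]
Fix a face $f_0$ and take $n_0>|f_0|$. Summing (\ref{face}) over all faces and using (\ref{sum}), we obtain
\[
\bar\sigma_{f_0}m_{f_0}^2\le C\sum_{|f|\ge n_0}|f|^{-2}+C\tau .
\]
By (a) and summation by parts, $\sum_{|f|\ge1}|f|^{-2}<\infty$. Letting $\tau\to0$ and $n_0\to\infty$ gives $m_{f_0}=0$. So $w$ is constant on each face, and therefore on $V$.
\end{proof}

Under (b) this series may diverge. In its place we use a length--area estimate.

\begin{lemma}\label{finite}
Under (b), $\sum_{f\in F}\bar\sigma_fm_f^2<\infty$.
\end{lemma}
\begin{proof}
As $M$ has finite genus, there is a compact set outside which every simple closed curve separates $M$. Take $n_0$ so large that the faces with $|f|\ge n_0$ miss this set. Apply Lemma \ref{cut} with $\tau=1$, and put
\[
A_n=\sum_{|f|<n}\chi_fq_f,\qquad b_n=A_{n+1}-A_n,\qquad N_n=\#\{f:|f|=n\}.
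\]
The sequence $A_n$ is bounded, because $W$ is finite.

\emph{Step 1: the boundary of $B_n$.} Let $n\ge n_0$, and let $X$ be a component of the graph induced on $V\setminus B_n$. Every $f\in\Gamma(X)$ has $|f|=n$ and $f\setminus X=f\cap B_n$. As $X$ varies, the sets $\Gamma(X)$ partition $\Gamma(B_n)$.

In each face of $\Gamma(X)$, join the midpoints of the two edges that run from $X$ to its complement. These arcs form disjoint simple closed curves. Both $X$ and $V\setminus X$ induce connected graphs, so the curves together cut $M$ into exactly two pieces. If there were more than one curve, none of them alone would separate $M$. Hence there is exactly one, and $\Gamma(X)$ is a cyclic strip of faces.

Apply (\ref{sum}) to $\Phi\one_{B_n}$, and use (\ref{face}) on the faces contained in $B_n$. This yields
\begin{equation}\label{ball}
cA_n\le C\sum_{|f|\le n}h_f^2+2\pi+\sum_X|J_X|,\qquad
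J_X=\sum_{f\in\Gamma(X)}\ \sum_{i\in f\setminus X}\delta_i^f\Phi_i .
\end{equation}
The coefficients $\delta_i^f$ in $J_X$ add up to $\Theta_X(r')-\Theta_X(r)=0$.

\emph{Step 2: the estimate on one strip.} Fix $X$, and let all sums in this step run over $\Gamma(X)$. Put
\[
N=\#\Gamma(X),\qquad b=\sum\chi_fq_f,\qquad\mu=\sum\chi_f\sigma_fm_f\le\min\{N,\sqrt{Nb}\}.
\]
Let $\omega$ be the oscillation of $\Phi$ over all vertices of the strip. The strip is connected, so Lemma \ref{shift} gives
\[
\omega\le\sum(\chi_f\osc_fY+2e_f)\le C\big(1+b+\sqrt{Nb}+N/n\big).
\]
We claim that
\begin{equation}\label{J}
|J_X|\le C(1+\omega)\mu+C\sum e_f .
\end{equation}
Suppose first that $\Phi\le1$ at some vertex of the strip. Then $\Phi\le1+\omega$ on the strip, and so $Y\le2+\omega$ on its faces with $\chi_f=1$. By (\ref{psi}), for $i\in f$,
\[
0\le\Phi_i\le\chi_fY_i+e_f\le6(1+\omega)\chi_f\sigma_f+e_f .
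\]
Since $|\delta_i^f|\le Cm_f$, this gives (\ref{J}).

Suppose instead that $\Phi>1$ at every vertex of the strip. These vertices then lie in $W$ and satisfy $w_i+H_i<0$. So $\chi_f=1$ and $\sigma_f\ge\frac12$ throughout the strip. Subtracting a constant from $\Phi$ does not change $J_X$. Hence $|J_X|\le C\omega\sum m_f\le C\omega\mu$, and (\ref{J}) holds again.

Inserting the bounds for $\omega$ and $\mu$ into (\ref{J}), we get
\[
|J_X|\le C\Big((1+N/n)\sqrt{Nb}+Nb+\sum e_f\Big).
\]

\emph{Step 3: iteration over scales.} Summing over $X$ with the Cauchy--Schwarz inequality gives
\[
\sum_X|J_X|\le C\big((1+N_n/n)\sqrt{N_nb_n}+N_nb_n+1\big).
\]
Let $n_j=2^jn_0$. Since $G(2n_j)\le4C_0n_j^2$, at least half of the integers $n\in[n_j,2n_j)$ have $N_n\le8C_0n_j$. One of these also has $b_n\le2(A_{n_{j+1}}-A_{n_j})/n_j$. Each dyadic range of $|f|$ contributes at most $C$ to $\sum h_f^2$. So (\ref{ball}), for this $n$, gives
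\[
A_{n_j}\le C_1\big(1+j+A_{n_{j+1}}-A_{n_j}\big)\qquad(j\ge0),
\]
with $C_1$ independent of $n_0$ and $j$. Equivalently, $A_{n_j}\le\lambda(1+j+A_{n_{j+1}})$ with $\lambda=C_1/(1+C_1)<1$. Since $A_n$ is bounded, iteration gives
\[
\sum_{|f|<n_0}\bar\sigma_fm_f^2\le A_{n_0}\le\sum_{j\ge0}(1+j)\lambda^{j+1}.
\]
The right side does not depend on $n_0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1) under (b)]
Fix a face $f_0$ and let $n>|f_0|$. Apply (\ref{sum}) to $-\sigma(w)\one_{B_n}$. By Lemma \ref{nonlinear}, every face contained in $B_n$ contributes a nonnegative term. Hence
\[
m_{f_0}\osc_{f_0}\sigma(w)\le C\sum_{|f|=n}\bar\sigma_fm_f .
\]
Averaging over $R\le n<2R$, for an integer $R>|f_0|$, gives
\[
m_{f_0}\osc_{f_0}\sigma(w)\le\frac{C\sqrt{G(2R)}}R\Big(\sum_{|f|\ge R}\bar\sigma_fm_f^2\Big)^{1/2}.
\]
The right side tends to $0$ as $R\to\infty$, by Lemma \ref{finite}. So $w$ is constant on $f_0$, and therefore on $V$.
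\end{proof}

\section{Hyperbolic inversive distance circle packings}\label{s4}

\subsection{Global rigidity of hyperbolic inversive distance circle packings}
We prove the following statement, which contains Theorem \ref{main} (2).

\begin{theorem}\label{hyp}
Suppose $\frac1n\ln G(n)\to0$. Let $r,r'$ be hyperbolic packings with $r$ uniform. If $(K_i'-K_i)w_i\le0$ for every $i\in V$, then $r'=r$.
\end{theorem}

Let $d(p,f)$ be the least graph distance from the vertex $p$ to a vertex of $f$. The proof uses the next lemma twice.

\begin{lemma}\label{growth}
Let $p\in V$, $n\ge1$ and $\beta>0$. Suppose $\Phi:V\to\R$ satisfies $(K_i'-K_i)\Phi_i\le0$ for all $i$, and
\[
\langle\delta^f,\Phi\rangle\ge\beta\sum_{i\in f}|\delta_i^f\Phi_i|\qquad\text{whenever } d(p,f)\le n.
\]
Then the sums $A_k=\sum_{d(p,f)\le k}\langle\delta^f,\Phi\rangle$ satisfy $A_n\ge(1+\beta)^nA_0$.
\end{lemma}
\begin{proof}
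For $1\le k\le n$, apply (\ref{sum}) to $\Phi$ times the indicator function of the ball of radius $k$ about $p$. The right side of (\ref{sum}) is nonpositive. Faces with $d(p,f)<k$ lie in the ball, and faces with $d(p,f)>k$ miss it. Therefore
\[
A_{k-1}\le\sum_{d(p,f)=k}\ \sum_{i\in f}|\delta_i^f\Phi_i|\le\beta^{-1}(A_k-A_{k-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Since $u'<0$ and $r$ is uniform, $w\le C$. We claim that for all large $n$,
\begin{equation}\label{lower}
w_p\ge-4L\,G(2n)\qquad\text{whenever }|p|\le n .
\end{equation}
Suppose this fails at $p$. There are at most $G(2n)$ faces with $d(p,f)\le n$, and they have at most $3G(2n)$ vertices. So one of the intervals $(-(k+1)L,-kL]$, with $k$ an integer and $0\le k<4G(2n)$, contains no value of $w$ at these vertices. Let
\[
Z=\{i\in V:w_i\le-(k+1)L\},\qquad\Phi=-\one_Z .
\]
Then $p\in Z$. Also $(K'-K)\Phi\le0$, because $w<0$ on $Z$. If $d(p,f)\le n$ and $f$ meets $Z$, then Lemma \ref{gap} applies to $Z\cap f$ and gives $\kappa\le\langle\delta^f,\Phi\rangle\le\pi$. So Lemma \ref{growth} applies with $\beta=\kappa/2\pi$, and
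\[
\pi G(2n)\ge A_n\ge\kappa\Big(1+\frac\kappa{2\pi}\Big)^n .
\]
This is impossible for large $n$, which proves (\ref{lower}).

Now suppose $w_p\ne0$ for some $p$, and take $\Phi=w$. By Lemma \ref{monotone},
\[
\langle\delta^f,w\rangle\ge c\,m_f\|w\|_f\ge\beta\sum_{i\in f}|\delta_i^fw_i|
\]
on every face, for some $\beta>0$, and $A_0>0$. So $A_n$ grows exponentially by Lemma \ref{growth}. On the other hand, (\ref{lower}) and $w\le C$ give $A_n\le C\,G(2n+2|p|+2)^2$ for large $n$. This contradicts the growth assumption.
\end{proof}

\subsection{Rigidity of combinatorial $\alpha$-curvature in hyperbolic background geometry}
\begin{proof}[Proof of Theorem \ref{alpha}]
If $r$ and $r'$ both have $\alpha$-curvature $\overline R$, then
\[
(K_i'-K_i)w_i=\overline R_i\,e^{\alpha u_i}(e^{\alpha w_i}-1)w_i\le0,
\]
because $\alpha\overline R_i\le0$. So Theorem \ref{hyp} applies.
\end{proof}

\section{Non-rigid inversive distance circle packings}\label{s5}

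All weights in this section are at least $1$, so (\ref{structure}) holds.

\subsection{Optimality of the growth conditions}

The first example is a nonlinear version of the harmonic functions of finite energy on transient planar graphs \cite{BeS}.

\begin{proof}[Proof of Theorem \ref{sharp} (1)]
Choose integers $p_k\ge4$, comparable to $k^{1+\eta}$, with $p_{k+1}/p_k\in\{1,2\}$. Let $\gamma_k$ be the cycle whose vertices lie on the circle of radius $k$ at the arguments $2\pi j/p_k$. Join each of these vertices radially to $\gamma_{k+1}$, and triangulate the resulting quadrilaterals and pentagons by diagonals. Join $\gamma_1$ to a central vertex $o$. Then $G(n)=O(n^{2+\eta})$. Take $I\equiv1$ and $r\equiv1$.

Let $g$ be the cosine of the argument, with $g(o)=0$. Put $D(y)=\sum_f(\osc_fy)^2$. Then $D(g)<\infty$, since $\sum1/p_k<\infty$. On the disk bounded by $\gamma_n$, minimize
\[
\mathcal F(w)=\sum_f\Big(\mathcal E(0)+\frac\pi3\sum_{i\in f}w_i-\mathcal E(w|_f)\Big)
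\]
over the functions with $|w|\le1$ and $w=g$ on $\gamma_n$. All triangles are nondegenerate when $I\equiv1$. So by Theorem \ref{Xu}, $\mathcal F$ is comparable to $D$ on these functions, uniformly in $n$.

At an interior vertex, $\partial\mathcal F/\partial w_i=K_i'-K_i$, where $r'=e^w$. If $w_i=1$, then all angles at $i$ are at most $\pi/3$, so this derivative is nonnegative. If $w_i=-1$, it is nonpositive. Hence the minimizer has $K'=K$ at every interior vertex.

The function $y=w-g$ vanishes on $\gamma_n$ and has $D(y)\le C$. Regard its restriction $y_k$ to $\gamma_k$ as a step function of the argument. Let $D_k$ be the part of $D(y)$ between $\gamma_k$ and $\gamma_{k+1}$. Then $\|y_{k+1}-y_k\|_{L^1}\le C\sqrt{D_k/p_k}$, and so
\[
\|y_k\|_{L^1}\le C\Big(\sum_{j\ge k}1/p_j\Big)^{1/2}.
\]
Let $n\to\infty$ along a subsequence on which $w$ converges pointwise. The limit has $|w|\le1$, so $r'=e^w$ is uniform, and $K'=K$. The last estimate, for large $k$, shows that $w$ is not constant.
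\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (2)]
Fix a simplicial triangulation of a closed surface of genus two, and subdivide each face regularly into $k^2$ triangles. By Thurston's theorem \cite{T}, the subdivision carries a hyperbolic packing with $I\equiv1$ and $K\equiv0$. Its lift $r$ to the universal cover is uniform.

Make the original faces equilateral with side $1$. Then the small faces with $|f|\le n$ lie within distance $(n+1)/k$ of $o$. So $G(n)\le Ck^2e^{Cn/k}$ with $C$ independent of $k$. Take $k\ge C/\eta$.

Realize $r$ by circles in the Poincar\'e disk and apply $z\mapsto z/2$. The images form a tangential packing in the disk with the same combinatorics, so their hyperbolic radii $r'$ have curvature $0$. Infinitely many of these disks lie in a compact set, so $\inf r'=0$ and $r'\ne r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (3)]
Tile the hyperbolic plane by regular quadrilaterals, $17$ at each vertex. The perpendicular bisectors of the edges cut the plane into convex $17$-gons, one around each vertex. Choose an ideal point $\xi$ that is not an endpoint of a bisector. Direct each edge away from the side of its bisector that contains $\xi$.

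Opposite edges of a quadrilateral have the same bisector. So each quadrilateral has a source, a sink opposite to it, and two mixed corners. The edges entering a vertex correspond to the sides of its $17$-gon that are visible from $\xi$. These sides form a nonempty proper set of consecutive sides. Hence exactly two corners at each vertex are mixed.

Add the diagonal from source to sink in every quadrilateral. Put $I=1$ on the old edges and $I=31$ on the diagonals. For the constant radius $\rho$, each face is isosceles, with legs $2\rho$ and base $b$ given by $\sinh\frac b2=4\sinh\rho$. It is nondegenerate when $\cosh\rho>2$. Its apex angle $\varphi$ and base angle $\vartheta$ satisfy
\[
\sin\frac\varphi2=\frac2{\cosh\rho},\qquad\tan\vartheta=\frac{\cot(\varphi/2)}{\cosh2\rho}.
\]
Every vertex has cone angle $2\varphi+30\vartheta$, which tends to $0$ as $\rho\to\infty$. As $\cosh\rho\downarrow2$, we have $x=\pi-\varphi\downarrow0$ and $\cosh2\rho\to7$, so the cone angle is $2\pi+x/7+o(x)$. Therefore every value slightly larger than $2\pi$ is attained at two different values of $\rho$.
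\end{proof}

\subsection{Non-rigid packings filling the plane}
Realize $\X$ as $\mathbb C$ or as the Poincar\'e disk, with origin $O$. Unless stated otherwise, centers, lines and rays refer to the geometry of $\X$, and $|z|$ is the distance in $\X$ from $O$ to $z$. Disks of $\X$ are round disks of $\widehat{\mathbb C}$. The inversive distance of two closed disks is M\"obius invariant, and it exceeds $1$ exactly when they are disjoint.

A \emph{configuration} is a geodesic triangulation of a polygon having $O$ in its interior, with a closed disk $D_i$ centered at each vertex $i$, such that:
\begin{description}
\item[(i)] adjacent disks are disjoint;
\item[(ii)] the argument seen from $O$ strictly increases along the counterclockwise boundary;
\item[(iii)] if $ij$ is a boundary edge, the ray $Oi$ misses $D_j$ and the ray $Oj$ misses $D_i$.
\end{description}
Two configurations \emph{match} if they have the same oriented combinatorics and the same inversive distances.

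\begin{lemma}\label{extend}
Let $P,P'$ be matching configurations and let $R>0$. They extend to matching configurations $Q,Q'$, containing $P,P'$ in their interiors, with $Q'\supset\{|z|\le R\}$.
\end{lemma}
\begin{proof}
We attach a triangle to each boundary edge, and then a fan of triangles to each old boundary vertex.

\emph{Step 1: a point over each boundary edge $ij$.} Let $U$ be the set of points $z\notin P$ in the open sector between $Oi$ and $Oj$ such that the ray from $z$ pointing away from $O$ misses $D_i\cup D_j$. It contains all distant points of the sector and is preserved by outward radial motion, so it is connected. By (iii), its closure contains the point of $D_i$ farthest from $O$, and likewise for $D_j$.

Let $g$ be the harmonic function on the annulus $\widehat{\mathbb C}\setminus(D_i\cup D_j)$ equal to $0$ on $\partial D_i$ and to $1$ on $\partial D_j$. Then $g(U)=(0,1)$. Define $U',g'$ in the same way. Choose $k'\in U'$ with $|k'|>R$, and then $k\in U$ with $g(k)=g'(k')$. The two annuli are M\"obius equivalent to the same concentric annulus, whose rotations act transitively on the level curves. So there is a M\"obius map $\mu_{ij}$ taking $(D_i,D_j,k)$ to $(D_i',D_j',k')$.

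\emph{Step 2: arcs around each boundary vertex $i$.} Let $k_-,k_+$ be the points chosen over the edges before and after $i$. Let $d_i$ be the Poincar\'e metric of $\widehat{\mathbb C}\setminus D_i$. Call a piecewise smooth arc from $k_-$ to $k_+$ in $\X\setminus D_i$ \emph{admissible} if it stays in the sector from $Ok_-$ to $Ok_+$ containing $i$, and both $O$ and $i$ lie strictly to the left of all its one-sided directed tangent lines. For $P'$ we also require $|z|>R$ on the arc. We claim that there are admissible broken $d_i$-geodesics of every sufficiently large $d_i$-length, and likewise for $P'$.

Choose $\rho$ larger than $|k_\pm|$ and $\max_{D_i}|z|$. Choose $x$ on the ray $Oi$, beyond $i$, with $|x|<\rho$. Choose $y\ne O$ on the opposite ray, so close to $O$ that $|y|<|k_\pm|$ and the rays from $k_\pm$ pointing away from $y$ miss $D_i$. The function $|z|$ increases along these two rays.

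Starting at $k_-$, move away from $y$ until $|z|=\rho+1$. Then move toward $x$ until $|z|=\rho$, then away from $y$ until $|z|=\rho+1$, and so on. This zigzag has infinite $d_i$-length and stays to the right of the directed line $Oi$. Both $O$ and $i$ lie to the left of each leg, because they lie between $y$ and $x$.

We may leave the zigzag at any point after the first leg. From there, follow the circle about $O$ counterclockwise to the ray from $y$ through $k_+$, and move toward $y$ until reaching $k_+$. This gives admissible arcs whose lengths vary continuously and are unbounded. Over a compact range of leaving points, divide each smooth piece into $N$ equal parts and replace these by $d_i$-geodesic chords. For large $N$ the new arcs are admissible. Their lengths vary continuously and are close to the old lengths. The claim follows from the intermediate value theorem.

\emph{Step 3: the fans.} Choose admissible broken geodesics for $P$ and $P'$ with the same length, greater than $d_i'(k_-',k_+')$. Parametrize both by arclength, and take a fine common partition that includes all corners. This gives points $z_0=k_-,\dots,z_n=k_+$ and $z_0'=k_-',\dots,z_n'=k_+'$ with
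\begin{equation}\label{chords}
d_i(z_s,z_{s+1})=d_i'(z_s',z_{s+1}')\qquad(0\le s<n).
\end{equation}
If the partition is fine enough, the triangles $Oz_sz_{s+1}$ and $iz_sz_{s+1}$ of $\X$ are positively oriented, and so are their primed counterparts. The segments $z_s'z_{s+1}'$ then also miss $\{|z|\le R\}$.

\emph{Step 4: the new disks.} Around each point $k$ of Step 1 take a small disk $D_k$, and put $D_k'=\mu_{ij}(D_k)$. The $d_i$-radius of $D_{k_\pm}$ then equals the $d_i'$-radius of $D'_{k_\pm}$. In each fan, replace $z_0,z_n$ by the $d_i$-centers of $D_{k_\pm}$, and $z_0',z_n'$ by the $d_i'$-centers of $D'_{k_\pm}$. These changes are as small as we wish.

We now restore (\ref{chords}) by a small motion of $z_1',\dots,z'_{n-1}$. The primed arc is simple and longer than the distance between its ends. So some $z_s'$ is off the $d_i'$-geodesic through $z_0'$ and $z_n'$. Give the primed chain the required edge lengths, keeping all its angles except the one at $z_s'$. Adjust that angle to obtain the required distance between the ends, and move the chain into place by an isometry of $d'_i$.

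Finally, around $z_1,\dots,z_{n-1}$ and $z_1',\dots,z_{n-1}'$ take disks of one very small radius, measured in $d_i$ and $d_i'$ respectively. By (\ref{chords}), the triple formed by $D_i$ and two consecutive disks of the fan is M\"obius equivalent to its primed counterpart. So all new inversive distances agree, and they exceed $1$ because the new disks are small.

Take the $\X$-centers of the new disks as the new vertices. They are close to the points chosen in Steps 1 and 3. So in both extensions all triangles are positively oriented, and the new boundary winds once around $O$ with increasing argument. By counting the degree, the triangles tile the polygon that it bounds. Condition (iii) holds because the new disks are small. The boundary of $Q'$ misses $\{|z|\le R\}$, so $Q'$ contains this set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{false}]
Let $P$ consist of three small equal disks at the vertices of an equilateral triangle centered at $O$. Obtain $P'$ by changing one radius slightly while keeping the inversive distances. Apply Lemma \ref{extend} repeatedly with $R\to\infty$, exchanging the roles of the two configurations each time. Both increasing unions are locally finite geodesic triangulations of all of $\X$. They have the same combinatorics and the same inversive distances $I>1$. Their radii are not proportional on the first triangle.
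\end{proof}

\end{document}
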